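\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}[1]{x^{\underline{#1}}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\leg}{leg}

\begin{document}

\title[A short proof of positivity for interpolation polynomials]{Bar monomials, Cherednik operators, and a short proof of positivity for interpolation polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Knop--Sahi positivity conjecture for interpolation polynomials, which is a theorem of Naqvi, Sahi and Sergel. The proof also yields their nonsymmetric theorem, the positivity of their bar monomials, and their formula in terms of bar games. The main observation is that the glissades of a composition are the terms produced by one Cherednik operator acting on one monomial. An elementary product rule and a geometric series then replace the Hecke algebra recursions and the case analysis of the original argument.
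\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}\label{sec:main}

Let $x=(x_1,\dots,x_n)$ and $\delta=(n-1,\dots,1,0)$, let $r=1/\alpha$ be an indeterminate, and put $\F=\mathbb{Q}(r)$ and $\N=\{0,1,2,\dots\}$. To each partition $\lambda\in\N^n$ Sahi \cite{S1} attached an inhomogeneous symmetric polynomial $P_\lambda^{r\delta}\in\F[x]$, defined by its zeros. Knop and Sahi \cite{KnS1} identified its top component with the Jack polynomial $P_\lambda^{(\alpha)}$. They also proved \cite{KnS2} that Macdonald's integral form $J_\lambda^{(\alpha)}=c_\lambda(\alpha)P_\lambda^{(\alpha)}$ has coefficients in $\N[\alpha]$, and they conjectured \cite[Conjecture 7]{KnS1} that this positivity extends to every degree of
\[
J_\lambda^{r\delta}:=(-1)^{|\lambda|}c_\lambda(\alpha)P_\lambda^{r\delta}(-x)
=\sum\nolimits_\mu \alpha^{|\mu|-|\lambda|}a_{\lambda,\mu}(\alpha)\,m_\mu .
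\]
Here $m_\mu$ is the monomial symmetric polynomial. Naqvi, Sahi and Sergel \cite{NSS} proved the conjecture together with three companion results. Theorems \ref{thm:A}--\ref{thm:D} below are theirs, and our purpose is to give a simpler proof of all four.

\begin{letterthm}\label{thm:A}
For all partitions $\lambda,\mu$ we have $a_{\lambda,\mu}(\alpha)\in\N[\alpha]$.
\end{letterthm}

There is a parallel theory for compositions $\eta\in\N^n$, recalled in \S\ref{sec:nonsym}. It involves the nonsymmetric Jack polynomial $E_\eta^{(\alpha)}$, its integral form $F_\eta^{(\alpha)}=d_\eta(\alpha)E_\eta^{(\alpha)}$, and an interpolation polynomial $E_\eta^{r\delta}$. We write
\[
F_\eta^{r\delta}:=(-1)^{|\eta|}d_\eta(\alpha)E_\eta^{r\delta}(-x)
=\sum\nolimits_\gamma \alpha^{|\gamma|-|\eta|}b_{\eta,\gamma}(\alpha)\,x^\gamma .
\]

\begin{letterthm}\label{thm:B}
For all compositions $\eta,\gamma$ we have $b_{\eta,\gamma}(\alpha)\in\N[\alpha]$.
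\end{letterthm}

The \emph{dehomogenization operator} $\Xi$ is the $\F$-linear map on $\F[x]$ that sends each basis element $F_\eta^{(\alpha)}$ to $F_\eta^{r\delta}$. The \emph{bar monomials} of \cite{NSS} are the polynomials
\[
\x{\eta}:=\Xi(x^\eta)=\sum\nolimits_\gamma c_{\eta,\gamma}(r)\,x^\gamma .
\]

\begin{letterthm}\label{thm:C}
For all $\eta,\gamma$ we have $c_{\eta,\gamma}(r)\in\N[r]$ and $\deg c_{\eta,\gamma}\le|\eta|-|\gamma|$.
\end{letterthm}

The last theorem is a formula for $\x{\eta}$. Given $\eta\ne0$, let $m$ be its largest part, and let the \emph{critical row} $k$ be the least index with $\eta_k=m$. Put $\eta^*=\eta-e_k$, where $e_1,\dots,e_n$ are the unit vectors, and set
\begin{equation}\label{eq:h}
h_j=\begin{cases} m-1-\eta_j & \text{if } j<k,\\ m-\eta_j & \text{if } j>k,\end{cases}
\qquad\quad
\leg(\eta)=\#\{j\ne k: h_j=0\}.
\end{equation}
By the choice of $k$, every $h_j$ is nonnegative. The number $\leg(\eta)$ is the leg of the box $(k,m)$ in the sense of \S\ref{sec:nonsym}. A \emph{glissade} is a move of one of the following two kinds:
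\begin{itemize}
\item $\eta\to\eta^*$, with weight $w_\eta=x_k+(m-1)+r\bigl(n-1-\leg(\eta)\bigr)$;
\item $\eta\to\gamma$, with weight $r$, where $\gamma$ belongs to
\[
P[\eta]=\{\eta^*-le_k+le_j \;:\; j\ne k,\ 1\le l<h_j\}.
\]
\end{itemize}
A move of the second kind deletes the box $(k,m)$ and transfers $l$ more boxes to row $j$, the last of them going from column $m-1$ to column $\eta_j+l$. So $l<h_j$ says that the boxes travel strictly left if they go up and weakly left if they go down, which is the rule of \cite{NSS}.

A \emph{bar game} $G$ on $\eta$ is a sequence of $|\eta|$ glissades leading from $\eta$ to $0$. Let $w(G)$ be the product of their weights, and let $\mathcal{G}(\eta)$ be the set of such games.

\begin{letterthm}\label{thm:D}
Every composition $\eta$ satisfies $\x{\eta}=\sum_{G\in\mathcal{G}(\eta)}w(G)$.
\end{letterthm}

\subsection{Examples}\label{sec:ex}

Let $n=2$. There is one game on each of $(1,1)$ and $(0,2)$. There are two on $(2,0)$, passing through $(1,0)$ and $(0,1)$ respectively. Thus
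\[
\x{(1,1)}=x_1x_2,\qquad \x{(0,2)}=(x_2+1+r)x_2,\qquad \x{(2,0)}=(x_1+1+r)(x_1+r)+rx_2 .
\]
Applying $\Xi$ to $J_{(2,0)}^{(\alpha)}=(\alpha+1)(x_1^2+x_2^2)+2x_1x_2$ illustrates Theorem \ref{thm:A}:
\[
J_{(2,0)}^{r\delta}=J_{(2,0)}^{(\alpha)}+\alpha^{-1}(\alpha+1)(\alpha+2)(x_1+x_2)+\alpha^{-2}(\alpha+1)^2 .
\]

The idea of our proof is visible in the first example of \cite{NSS}, namely $\eta=(1,2,4,1)$. Here $k=3$, $(h_1,h_2,h_4)=(2,1,3)$, and
\[
w_\eta=x_3+3+3r,\qquad P[\eta]=\{(2,2,2,1),\,(1,2,2,2),\,(1,2,1,3)\}.
\]
The same data appear when the Cherednik operator $D_3$ of \S\ref{sec:cher} is applied to $x^{\eta^*}$:
\[
D_3\,x^{(1,2,3,1)}=(3+3r)\,x^{(1,2,3,1)}+r\bigl(x^{(2,2,2,1)}+x^{(1,2,2,2)}+x^{(1,2,1,3)}\bigr).
\]

\subsection{Discussion of the proof}

As in \cite{NSS}, the four theorems follow quickly from a transition formula, which expresses $\x{\eta}$ through the bar monomials one glissade away (Theorem \ref{thm:trans}). The work lies in proving this formula. The argument of \cite{NSS} starts from the Hecke algebra recursions for Jack and interpolation polynomials, and transfers them to bar monomials. It then follows the critical box, its leg, the set $P[\eta]$ and the weight $w_\eta$ under each simple transposition and under the affine shift. The exceptional cases are shown to cancel, and a double induction finishes the proof.

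We use none of these steps. Instead we compute the formula directly from two facts. The first is the product rule
\[
\Xi(x_kf)=x_k\,\Xi(f)+\Xi(D_kf),
\]
which comes from multiplying an interpolation polynomial by a linear factor to give it one more zero (\S\ref{sec:dehom}). The second is that $D_kx^{\eta^*}$ is a sum over the glissades of $\eta$, which is a finite geometric series (\S\ref{sec:gliss}). The passage to symmetric polynomials also needs no Hecke operators (Corollary \ref{cor:sym}).

No result of \cite{NSS} is assumed. The classical facts that we quote are stated in \S\ref{sec:prel}. The only positivity statement among them is the homogeneous theorem of \cite{KnS2}; as in \cite{NSS}, it serves only to deduce Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}. The proof is complete at the end of \S\ref{sec:games}. In \S\ref{sec:inverse} we show, as a supplement, that the quoted interpolation theorems themselves follow in a few lines from the eigenvalue equations for Jack polynomials.

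\subsection{Related results and open problems}

The product rule is not new in substance. It is the Jack form of Knop's \cite[Theorem 5.1]{Kn}, which has a symmetric predecessor in \cite[\S6]{KnS1}. The description of $\Xi$ by vanishing conditions is also in \cite[\S5]{Kn} and \cite[\S3.1]{NSS}, and Forrester and McAnally \cite{FM} used this circle of ideas to obtain Pieri formulas. Knop states the rule with difference operators applied after dehomogenizing. We place the Cherednik operator before $\Xi$, where it acts on ordinary monomials and the signs can be read off. Our contribution is the observation that, in the critical row, this gives exactly the transition formula. The statement of that formula, and the deduction of Theorems \ref{thm:A}--\ref{thm:D} from it, are due to \cite{NSS}.

We know of no earlier proof of these theorems other than that of \cite{NSS}. Okounkov's tableau formula \cite{Ok,OO} has rational weights, and the formula of Ben Dali and Williams \cite{BDW} for interpolation Macdonald polynomials is a sum over signed multiline queues.

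A $(q,t)$-version of the theory is asked for in \cite{NSS}. Knop's rule is available in that setting, but there the Cherednik operators are products of Hecke operators rather than sums, so Lemma \ref{lem:gliss} would have to be replaced. We do not pursue this here, nor the conjecture on special values of $J_\lambda^{r\delta}$ discussed in \cite[\S1.4]{NSS}.

\section{Preliminaries}\label{sec:prel}

We write $[g]_d$ for the homogeneous component of degree $d$ of a polynomial $g$.

\subsection{Symmetric polynomials}\label{sec:sym}

The Jack polynomial $P_\lambda^{(\alpha)}$ is symmetric and homogeneous of degree $|\lambda|$, and contains $m_\lambda$ with coefficient $1$; see \cite[VI.10]{M}.

\begin{thm}[\cite{S1,KnS1}]\label{thm:P}
For each partition $\lambda$, exactly one symmetric polynomial $P_\lambda^{r\delta}$ of degree $\le|\lambda|$ contains $m_\lambda$ with coefficient $1$ and vanishes at $\mu+r\delta$ for all partitions $\mu\ne\lambda$ with $|\mu|\le|\lambda|$. It satisfies $[P_\lambda^{r\delta}]_{|\lambda|}=P_\lambda^{(\alpha)}$.
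\end{thm}

\subsection{Nonsymmetric polynomials}\label{sec:nonsym}

The nonsymmetric Jack polynomial $E_\eta^{(\alpha)}$ is homogeneous of degree $|\eta|$ and contains $x^\eta$ with coefficient $1$. These polynomials form a basis of $\F[x]$; see \cite{Op} and \cite[Theorem 2.1]{KnS2}. For $\gamma\in\N^n$ define the point $\ov\gamma\in\F^n$ by
\[
\ov\gamma_k=\gamma_k+r\bigl(n-1-\kappa_k(\gamma)\bigr),\qquad
\kappa_k(\gamma)=\#\{j<k:\gamma_j\ge\gamma_k\}+\#\{j>k:\gamma_j>\gamma_k\}.
\]
When $\gamma$ is sorted into a partition $\gamma^+$, with equal parts kept in order, $\gamma_k$ goes to position $\kappa_k(\gamma)+1$. Hence $\ov\gamma$ is a rearrangement of $\gamma^++r\delta$.

\begin{thm}[\cite{Kn,Sa2}]\label{thm:Eint}
\leavevmode
\begin{enumerate}
\item A polynomial of degree $\le d$ that vanishes at all $\ov\gamma$ with $|\gamma|\le d$ is zero.
\item For each $\eta$, exactly one polynomial $E_\eta^{r\delta}$ of degree $\le|\eta|$ contains $x^\eta$ with coefficient $1$ and vanishes at $\ov\gamma$ for all $\gamma\ne\eta$ with $|\gamma|\le|\eta|$. It satisfies $[E_\eta^{r\delta}]_{|\eta|}=E_\eta^{(\alpha)}$.
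\end{enumerate}
\end{thm}

A box of $\eta$ is a pair $s=(i,j)$ with $1\le j\le\eta_i$. Its arm is $a(s)=\eta_i-j$, and its leg is
\[
l(s)=\#\{i'>i: j\le\eta_{i'}\le\eta_i\}+\#\{i'<i: j\le\eta_{i'}+1\le\eta_i\}.
\]
The normalizing factors of \S\ref{sec:main} are
\[
c_\lambda(\alpha)=\prod_{s\in\lambda}\bigl(\alpha\, a(s)+l(s)+1\bigr),\qquad
d_\eta(\alpha)=\prod_{s\in\eta}\bigl(\alpha(a(s)+1)+l(s)+1\bigr).
\]
Their exact values matter only in the next statement.

\begin{thm}[{\cite[Theorem 4.11]{KnS2}}]\label{thm:KS}
The polynomials $J_\lambda^{(\alpha)}$ and $F_\eta^{(\alpha)}$ lie in $\N[\alpha][x]$.
\end{thm}

\subsection{Cherednik operators}\label{sec:cher}

Let $s_{kj}$ exchange $x_k$ and $x_j$, and define operators on $\F[x]$ by
\[
N_{kj}f=\frac{f-s_{kj}f}{x_k-x_j},\qquad
\xi_k=\alpha\,x_k\frac{\partial}{\partial x_k}+\sum_{j<k}N_{kj}x_j+\sum_{j>k}x_jN_{kj}.
\]
Products are compositions, so that $N_{kj}x_j$ sends $f$ to $N_{kj}(x_jf)$. The following equations are often taken as the definition of $E_\eta^{(\alpha)}$.

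\begin{thm}[{\cite{Op}, \cite[Corollary 3.2]{KnS2}}]\label{thm:eigen}
We have $\xi_kE_\eta^{(\alpha)}=\bigl(\alpha\eta_k-\kappa_k(\eta)\bigr)E_\eta^{(\alpha)}$.
\end{thm}

We work with $D_k=r(\xi_k+n-1)$, for which the equations read
\begin{equation}\label{eq:eigen}
D_kE_\eta^{(\alpha)}=\ov\eta_k\,E_\eta^{(\alpha)}.
\end{equation}
The definition of $N_{kj}$ gives $N_{kj}x_j+1=x_kN_{kj}$ and $x_jN_{kj}+1=N_{kj}x_k$. Distributing the constant $n-1$ over the indices $j\ne k$, we therefore get
\begin{equation}\label{eq:D}
D_k=x_k\frac{\partial}{\partial x_k}+r\sum_{j<k}x_kN_{kj}+r\sum_{j>k}N_{kj}x_k .
\end{equation}

\section{Bar monomials}

\subsection{The dehomogenization operator and the product rule}\label{sec:dehom}

Set
\[
V_d=\{g\in\F[x] \;:\; \deg g\le d,\ \ g(-\ov\gamma)=0 \text{ whenever } |\gamma|<d\}.
\]

\begin{lem}\label{lem:top}
If $g\in V_d$ then $g=\Xi([g]_d)$.
\end{lem}

\begin{proof}
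Write $[g]_d=\sum_{|\eta|=d}t_\eta F_\eta^{(\alpha)}$, so that $\Xi([g]_d)=\sum_{|\eta|=d}t_\eta F_\eta^{r\delta}$. By Theorem \ref{thm:Eint}(2), each $F_\eta^{r\delta}$ in this sum lies in $V_d$ and has top component $F_\eta^{(\alpha)}$. So $g-\Xi([g]_d)$ has degree $<d$ and vanishes at all $-\ov\gamma$ with $|\gamma|<d$. It is zero by Theorem \ref{thm:Eint}(1), applied after $x\mapsto-x$.
\end{proof}

\begin{prop}[Product rule]\label{prop:prod}
For $f\in\F[x]$ and $1\le k\le n$ we have
\[
\Xi(x_kf)=x_k\,\Xi(f)+\Xi(D_kf).
\]
\end{prop}

\begin{proof}
By linearity we may take $f=F_\eta^{(\alpha)}$. Put $d=|\eta|$. By \eqref{eq:eigen} the right side is
\[
g=(x_k+\ov\eta_k)\,F_\eta^{r\delta}.
\]
The first factor vanishes at $-\ov\eta$, and the second at every other $-\ov\gamma$ with $|\gamma|\le d$. Thus $g\in V_{d+1}$. Since $[g]_{d+1}=x_kf$, Lemma \ref{lem:top} gives $g=\Xi(x_kf)$.
\end{proof}

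\begin{cor}\label{cor:sym}
For each partition $\lambda$ we have $\Xi(J_\lambda^{(\alpha)})=J_\lambda^{r\delta}$.
\end{cor}

\begin{proof}
By symmetry $P_\lambda^{r\delta}(\ov\gamma)=P_\lambda^{r\delta}(\gamma^++r\delta)$, which is $0$ if $|\gamma|<|\lambda|$. Hence $J_\lambda^{r\delta}\in V_{|\lambda|}$. Its top component is $J_\lambda^{(\alpha)}$ by Theorem \ref{thm:P}, so Lemma \ref{lem:top} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

We deduce both results from Theorem \ref{thm:C}, which is proved in the next section.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $f$ be $J_\lambda^{(\alpha)}$ or $F_\eta^{(\alpha)}$, and let $d$ be its degree. Then $\Xi(f)$ is $J_\lambda^{r\delta}$ or $F_\eta^{r\delta}$ respectively. By Theorem \ref{thm:KS} we have $f=\sum_{|\zeta|=d}f_\zeta\,x^\zeta$ with $f_\zeta\in\N[\alpha]$. The coefficient of $x^\gamma$ in $\Xi(f)$, multiplied by $\alpha^{d-|\gamma|}$, is
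\[
\sum\nolimits_{|\zeta|=d}f_\zeta\cdot\alpha^{|\zeta|-|\gamma|}\,c_{\zeta,\gamma}(1/\alpha),
\]
and this lies in $\N[\alpha]$ by Theorem \ref{thm:C}. It equals $a_{\lambda,\mu}(\alpha)$ in the first case, on taking $\gamma=\mu$, and $b_{\eta,\gamma}(\alpha)$ in the second.
\end{proof}

\section{Bar games}\label{sec:games}

\subsection{Glissades as terms of a geometric series}\label{sec:gliss}

For integers $a\ge b\ge0$ we have
\begin{equation}\label{eq:geom}
N_{kj}\bigl(x_k^ax_j^b\bigr)=\frac{x_k^ax_j^b-x_k^bx_j^a}{x_k-x_j}=\sum_{0\le l<a-b}x_k^{a-1-l}x_j^{b+l}.
\end{equation}

\begin{lem}\label{lem:gliss}
If $\eta\ne0$ has critical row $k$, then
\[
D_k\,x^{\eta^*}=(w_\eta-x_k)\,x^{\eta^*}+r\sum\nolimits_{\gamma\in P[\eta]}x^\gamma .
\]
\end{lem}

\begin{proof}
We apply \eqref{eq:D} term by term. The derivative term multiplies $x^{\eta^*}$ by $m-1$. For $x_kN_{kj}$ with $j<k$ we use \eqref{eq:geom} with $(a,b)=(m-1,\eta_j)$, and for $N_{kj}x_k$ with $j>k$ we use it with $(a,b)=(m,\eta_j)$. In both cases $a-b=h_j\ge0$, and the operator sends $x^{\eta^*}$ to
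\[
\sum\nolimits_{0\le l<h_j}x^{\eta^*-le_k+le_j}.
\]
As $j$ varies, the exponents with $l\ge1$ run once through $P[\eta]$. The term with $l=0$ is $x^{\eta^*}$, and it occurs for the $n-1-\leg(\eta)$ indices $j$ with $h_j>0$. So the coefficient of $x^{\eta^*}$ in $D_kx^{\eta^*}$ is $m-1+r(n-1-\leg(\eta))=w_\eta-x_k$.
\end{proof}

\begin{rem}
The computation explains the choice of row. For $a<b$ the coefficients of $N_{kj}(x_k^ax_j^b)$ are negative. Among the nonempty rows of $\eta$, the critical row is the only one for which this case never arises.
\end{rem}

\subsection{The transition formula and the proofs of Theorems \ref{thm:C} and \ref{thm:D}}

\begin{thm}\label{thm:trans}
If $\eta\ne0$, then $\x{\eta}=w_\eta\,\x{\eta^*}+r\sum_{\gamma\in P[\eta]}\x{\gamma}$.
\end{thm}

\begin{proof}
Since $x^\eta=x_kx^{\eta^*}$, Proposition \ref{prop:prod} gives $\x{\eta}=x_k\,\x{\eta^*}+\Xi(D_kx^{\eta^*})$. Now substitute Lemma \ref{lem:gliss}, noting that $w_\eta-x_k$ is a scalar.
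\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $\eta=0$ both sides equal $1$. For $\eta\ne0$, sorting the games by their first move shows that $\sum_{G\in\mathcal{G}(\eta)}w(G)$ obeys the recursion of Theorem \ref{thm:trans}. The two sides therefore agree, by induction on $|\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $m\ge1$ and $\leg(\eta)\le n-1$, the weight of any glissade lies in $\N[r,x]$ and has total degree $1$ in $r,x_1,\dots,x_n$. By Theorem \ref{thm:D}, $\x{\eta}$ lies in $\N[r,x]$ and has total degree at most $|\eta|$. Now take the coefficient of $x^\gamma$.
\end{proof}

\section{An explicit inverse and the interpolation theorems}\label{sec:inverse}

This section is not needed above. It shows that no difficulty is concealed in Theorems \ref{thm:P} and \ref{thm:Eint}, by deriving them from \eqref{eq:eigen}. Nothing from the last two sections is used except the definition of $V_d$. Formula \eqref{eq:inv} is a variant of the known expansion of $e^{x_1+\dots+x_n}$ times a Jack polynomial in terms of binomial coefficients; see \cite{La,OO}, and \cite{BF,Sa3} for the nonsymmetric case.

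\subsection{The inverse operator}

Put $p=x_1+\dots+x_n$. By \eqref{eq:eigen} the $D_k$ commute and preserve degree, so they act on formal power series. Expand $e^{-p}=\sum_\gamma u_\gamma E_\gamma^{(\alpha)}$ with $u_\gamma\in\F$, and for $g\in\F[x]$ define
\begin{equation}\label{eq:theta}
\Theta(g)=e^{p}\,g(-D_1,\dots,-D_n)(e^{-p})=e^{p}\sum\nolimits_\gamma u_\gamma\,g(-\ov\gamma)\,E_\gamma^{(\alpha)}.
\end{equation}

\begin{prop}\label{prop:inv}
If $g\in V_d$ then
\begin{equation}\label{eq:inv}
\Theta(g)=[g]_d=\sum\nolimits_{|\gamma|=d}u_\gamma\,g(-\ov\gamma)\,E_\gamma^{(\alpha)}.
\end{equation}
\end{prop}

\begin{proof}
Multiplication by the symmetric series $e^{-p}$ commutes with each $N_{kj}$, so \eqref{eq:D} gives the operator identity $e^pD_ke^{-p}=D_k-x_k$. Hence
\[
\Theta(g)=g(x_1-D_1,\dots,x_n-D_n)(1).
\]
This is a polynomial of degree $\le d$ whose component of degree $d$ is $[g]_d$. On the other hand, since $g\in V_d$, the right side of \eqref{eq:theta} has no terms of degree $<d$, and its component of degree $d$ is the sum in \eqref{eq:inv}.
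\end{proof}

\subsection{Proofs of Theorems \ref{thm:P} and \ref{thm:Eint}}

\begin{proof}[Proof of Theorem \ref{thm:Eint}]
Suppose $f\ne0$ vanishes at all $\ov\gamma$ with $|\gamma|\le\deg f$. Then \eqref{eq:inv}, with $g(x)=f(-x)$ and $d=\deg f$, says that the top component of $f$ is zero. This contradiction proves (1).

In (2), the number of vanishing conditions is one less than the dimension of the space of polynomials of degree $\le|\eta|$, so there is a nonzero solution. Every nonzero solution has degree exactly $|\eta|$ by (1), and then by \eqref{eq:inv} its top component is a nonzero multiple of $E_\eta^{(\alpha)}$. In particular its coefficient of $x^\eta$ is nonzero. So there is exactly one solution in which this coefficient is $1$, and its top component is $E_\eta^{(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
The same count, among symmetric polynomials, gives a nonzero solution of the vanishing conditions. By symmetry any such solution vanishes at all $\ov\gamma$ with $|\gamma|\le|\lambda|$ and $\gamma^+\ne\lambda$. So it has degree $|\lambda|$, and by \eqref{eq:inv} its top component is a symmetric element of the span of $\{E_\gamma^{(\alpha)}:\gamma^+=\lambda\}$. The symmetric elements of this span are the multiples of $P_\lambda^{(\alpha)}$ \cite[Lemma 2.3]{KnS2}, and we conclude as before.
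\end{proof}

Finally, Proposition \ref{prop:inv} gives $\Theta(F_\eta^{r\delta})=F_\eta^{(\alpha)}$, so that $\Theta=\Xi^{-1}$. Thus the bar monomial $\x{\eta}$ is the unique polynomial $g$ with $g(x_1-D_1,\dots,x_n-D_n)(1)=x^\eta$.

\end{document}
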